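# Regenerative simulation of multiclass networks without tail conditions: construction, exact moment conditions and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moka and Juneja constructed implementable regeneration times for stable multiclass queueing networks that can empty and whose interarrival laws have exponential or heavier tails. We replace the tail condition by a necessary one, namely that the laws have a uniform component. If all primitives have almost everywhere continuous densities, we also remove the requirement that the network can empty. We then determine exactly which moments of the primitives give finite cycle moments, for networks that remain stable when arrival streams are deleted, and show that the answer changes without that property. Finally, we give a sharp upper bound on the rate of every classical regeneration scheme based on the arrivals of a fixed stream.

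## 1. Previous results and what is new

Dai [3] proved that fluid stability implies positive Harris recurrence when interarrival times are unbounded and spread out. The splitting of Athreya–Ney and Nummelin [4] then gives regenerations. These are hard to identify in discrete-event systems, and their cycles need not be independent; see Henderson and Glynn [5], who also treat a simple example explicitly.

The best explicit result we know for multiclass networks is that of Moka and Juneja [1]. They assume that streams 2,…,L have exponential or heavier tails, that stream 1 is spread out, and that the network can empty. They prove the following.

- A stream-1 arrival is a regeneration if it finds the network empty and all other streams in an exponential phase.
- The cycle length has a finite r-th moment if all primitives do.
- The cycle integral of the queue length has a finite fourth moment if all primitives have nine moments.
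- Within their family of decompositions, the largest exponential component is best.

They leave lighter tails for further research, noting a brief discussion in [2]. We know that discussion only from its description in [1]. Srikant [6] applies a Nummelin test to the age of a bounded arrival clock at the empty state. We claim no priority for the bare idea of splitting a non-exponential clock.

For moments, Dai and Meyn [7] obtain the q-th stationary queue-length moment from q+1 moments of both interarrival and service times. For generalized Jackson networks, Chang, Thomas and Kiang [8] obtain it from q+1 moments of the service times alone. Cycle moments of the GI/G/1 queue were studied by Thorisson [9].

Our results are as follows.

1. **Theorem 1** gives explicit i.i.d. cycles with no tail condition, including for networks that never empty.
2. **Theorem 2** gives necessary and sufficient conditions for finite cycle moments. For networks that stay stable when streams are deleted, the nine moments of [1] become four for interarrival times and eight for service times. In general eight of each suffice, and an example shows that eight of each can be necessary.
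3. **Theorem 3** bounds the regeneration rate of all schemes with i.i.d. cycles at stream-1 arrivals, and shows that the bound is sharp. The bound has a closed form for log-concave densities.

## 2. Model, schemes and theorems

### 2.1 The network

There are finitely many single-server stations and customer classes, and L ≥ 2 renewal arrival streams, each feeding a fixed class. Stream k has interarrival times distributed as ξ_k, with law F_k and rate α_k = 1/Eξ_k. Class l has i.i.d. service times distributed as η_l. All these times are strictly positive and have finite means.

Routing is Markovian and open, every class is reachable, and all primitives are independent. The nominal load of station i is ρ_i.

As in [1], the state carries one residual service time per class. Precisely, the discipline is head-of-line and work-conserving in the following sense.

- A *configuration* Z(t), in a countable set, determines the queue-length vector Q(t). It changes by a fixed rule at arrivals and service completions.
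- For each n, finitely many configurations have |Q| ≤ n. Exactly one is empty.
- Each nonempty class has a head customer, who remains the head until served.
- Heads are served at rates depending on Z. These rates sum to 1 at each nonempty station.

This covers FIFO, static priorities and head-of-line processor sharing. Simultaneous events are processed in a fixed order, with stream-1 arrivals last.

Let V and U be the vectors of residual service and interarrival times. Then Y = (Z,V,U) is a strong Markov process. Put

$$\|Y\|_0=|Q|+|V|,\qquad \|Y\|=|Q|+|V|+|U|,$$

where |·| is the sum of coordinates. The *observed process* consists of Z and the times and types of all events. Routes and service times are not examined before they are needed, so we may attach them to customers on arrival when convenient.

We use two stability conditions.

**(S)** For some t₀ > 0, ‖Y(t₀‖y‖)‖/‖y‖ → 0 in P_y-probability as ‖y‖ → ∞.

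**(S\*)** Condition (S) holds for the network and for each network obtained by deleting some of its streams.

Assumption (A6) of [1] implies (S). So does stability of the fluid limits [3, proof of Theorem 4.2].

Deleting streams lowers the loads. Hence (S\*) holds for generalized Jackson networks with all ρ_i < 1 [3, §5], including the numerical examples of [1]. It also holds for any discipline when Σρ_i < 1, because total work then enters at rate below 1 and leaves a nonempty network at rate at least 1.

### 2.2 Testing a clock

A *clock* is an interarrival time in progress or the service time of a head. It has a length ζ, an age a (time elapsed or service received), and a residual x = ζ − a. The age of stream k is written A_k. Each clock also carries an independent uniform variable ω on (0,1), used only when the clock is tested.

Let F be the law of ζ and f the density of its absolutely continuous part. We take f = 0 on a null set carrying the singular part.

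**Splitting test.** A *splitting* of F is a pair (u,g), where u ≥ 0 is a Borel function on [0,∞) with ∫u > 0, g is a probability density on (0,∞), and

$$u(a)g(x)\le f(a+x)\quad\text{for every }a\ge0\text{ and almost every }x>0.\tag{1}$$

The clock *passes* if 0 < ωf(ζ) ≤ u(a)g(x). This is a retrospective test in the style of Mykland, Tierney and Yu [10]. The decomposition of [1, Theorem 4.1] corresponds to u = f/λ and g(x) = λe^{−λx}.

**Dyadic test.** Suppose F has an almost everywhere continuous density f. A *cell* is an interval (i2^{−d},(i+1)2^{−d}] with integers i,d ≥ 0. Put

$$m_I(a)=\operatorname*{ess\,inf}_{s\in I}f(a+s).$$

The outcome of the test is the largest cell I containing x with m_I(a) ≥ ωf(ζ). The test fails if there is no such cell. Failure has probability zero, since ζ is almost surely a continuity point of f with f(ζ) > 0. Similar dyadic decompositions are used by Li and El Gamal [11].

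Let I⁺ be the parent of I, with m_{I⁺} = 0 when |I| = 1. Put u_I = |I|(m_I − m_{I⁺}) and g_I = 1_I/|I|. The outcome is I exactly when x ∈ I and m_{I⁺}(a) < ωf(ζ) ≤ m_I(a).

For either test, integrating over ω therefore gives, for each fixed a ≥ 0 and each successful outcome o,

$$P(\zeta-a\in dx,\ \text{the test at age }a\text{ gives }o)=u_o(a)g_o(x)\,dx,\qquad x>0.\tag{2}$$

For the splitting test, (u_o,g_o) = (u,g).

### 2.3 The two schemes

Just before a stream-1 arrival is processed, call all the other clocks *active*. A *trial* tests every active clock and then *marks* it. A trial is allowed only when no active clock is marked, so no clock is tested twice. Clocks present at the start of the simulation are marked. A trial *succeeds* if none of its tests fails. Trials do not alter the simulated path.

**Scheme E (empty network).** For k ≥ 2, fix splittings (u_k,g_k) of F_k such that u_k ≥ c > 0 on W_k = {u_k > 0}. Perform an allowed trial whenever the network is empty and A_k ∈ W_k for all k ≥ 2. All successful trials receive the same *label*.

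Let w_k be the essential infimum of the total service required by a stream-k customer over its route. The splittings are *admissible* if there are a₁,…,a_L > 0 with

$$P(\xi_1\ge a_1)>0,\qquad \operatorname{Leb}(W_k\cap[a_k,\infty))>0\ \ (k\ge2),\qquad \sum_{k=1}^L w_k/a_k<1.\tag{3}$$

A law has a *uniform component* on an interval if it dominates a positive multiple of Lebesgue measure there. Put b₁ = ess sup ξ₁. For k ≥ 2, let b_k be the supremum of the endpoints of intervals on which F_k has a uniform component.

**(E)** Each of F₂,…,F_L has a uniform component, and Σ_k w_k/b_k < 1.

Under (E), admissible splittings are explicit. Choose a_k close enough to b_k, with f_k ≥ c′ almost everywhere on [a_k,a_k+2δ] for k ≥ 2. Then take u_k = c′δ·1_{[a_k,a_k+δ]} and let g_k be uniform on (0,δ).

The inequality in (E) is automatic if service times can be arbitrarily small. The hypotheses of [1] also imply (E). Their (A3) supplies a component with a positive continuous density on a half-line, so b_k = ∞ for k ≥ 2. Their (A5), applied to a route with no repeated class, gives w₁ < b₁.

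**Scheme D (any configuration).** This scheme requires:

**(D)** All interarrival and service laws have almost everywhere continuous densities, and all ρ_i < 1.

Perform every allowed trial, using dyadic tests. The label is the configuration together with the cells obtained.

Condition (D) allows networks that never empty. For example, take two stations in tandem with service times uniform on [1.6,1.8], fed by streams with interarrival times uniform on [2,3] and [100,101].

### 2.4 Results

**Theorem 1 (regeneration).** *Assume (S). Use Scheme E with admissible splittings, which exist under (E), or assume (D) and use Scheme D. The following hold from every initial state.*

*(a) Infinitely many trials succeed. Their labels form a countable-state Markov chain. This chain has finitely many recurrent classes and almost surely enters one.*

*(b) Once a recurrent label has appeared, its successive appearances T₀ < T₁ < … cut the observed process into i.i.d. cycles. The process Y(T_n+·) has a fixed law and is independent of the observed past.*

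*(c) Let τ be the cycle length and r ≥ 1. If all ξ_k and η_l have finite r-th moments, then Eτ^r < ∞. If F₁ is non-arithmetic, so is τ.*

For a cycle starting at time 0, put R_q = ∫₀^τ (1+|Q(t)|)^q dt.

**Theorem 2 (moments).** *In the setting of Theorem 1, let r ≥ 1 and q ≥ 0 be real, and put p = (q+1)r.*

*(a) If all ξ_k and η_l have finite p-th moments, then E(∫₀^τ(1+‖Y(t)‖)^q dt)^r < ∞.*

*(b) If ER_q^r < ∞, then*

$$E\xi_k^r<\infty\ \text{ for all }k,\qquad E\eta_l^{p}<\infty\ \text{ for all }l.\tag{4}$$

*(c) Under (S\*), condition (4) is also sufficient for ER_q^r < ∞.*

*(d) There is a two-stream network satisfying (S), (E) and (D), in which F₂ may be any law with mean 1 and a continuous density, such that ER_q^r < ∞ if and only if Eξ₂^p < ∞.*

The regenerative central limit theorem and consistency of the variance estimator require second cycle moments. The joint central limit theorem for the mean and standard deviation estimators requires fourth cycle moments and positive asymptotic variance [12]. For the mean queue length, Theorem 2 gives the following moment orders, listed as (interarrival, service).

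| Conclusion | Under (S) | Under (S\*) |
|---|---|---|
| Finite long-run mean | (2, 2) | (1, 2) |
| Valid confidence intervals | (4, 4) | (2, 4) |
| Joint central limit theorem, for which [1] uses (9, 9) | (8, 8) | (4, 8) |

Taking r = 1 gives a criterion of Kiefer–Wolfowitz type: under (S\*), the long-run average of |Q|^q is finite exactly when all Eη_l^{q+1} are finite.

For a law F with finite mean Eξ, define

$$\kappa(F)=\frac1{E\xi}\sup\Big\{\int u:\ (u,g)\text{ is a splitting of }F\Big\},\qquad \sup\emptyset=0.$$

Integrating (1) shows that κ(F) ≤ 1.

**Theorem 3 (optimal rate).**

*(a) κ(F) > 0 if and only if F has a uniform component. Moreover,*

$$\kappa(F)\le\frac{(\int\sqrt f)^2}{4E\xi},$$

*with equality when F has a log-concave density.*

*(b) Let F₁ be spread out. Let T₀ < T₁ < … be stream-1 arrival times, selected by any rule with any auxiliary randomness. Suppose the pieces of the joint arrival process on (T_{n−1},T_n], with their lengths, are i.i.d. with mean length Eτ < ∞. Then the long-run fraction of stream-1 arrivals selected satisfies*

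$$\frac1{\alpha_1E\tau}\le\prod_{k=2}^L\kappa(F_k).\tag{5}$$

*In particular, F₂,…,F_L must have uniform components.*

*(c) The constant in (5) is sharp. Take any network in which F₂,…,F_L have uniform components, and any δ > 0. Replace ξ₁ by ξ₁/ε and each η_l by εη_l. For all small ε, Scheme E with suitable splittings comes within δ of (5).*

For example, a uniform law on [0,b] has κ = 1/2, and [1] does not apply to it. For a Gamma law of shape s ≥ 1, part (a) and the duplication formula give

$$\kappa=\frac{\sqrt\pi\,\Gamma((s+1)/2)}{s\,\Gamma(s/2)}\sim\sqrt{\frac{\pi}{2s}}\qquad(s\to\infty).$$

The exponential phase of [1] occupies at most a fraction 1/s of the time. With Erlang-2 streams, the optimal fraction is therefore (π/4)^{L−1}, against at most 2^{−(L−1)} for the primary scheme of [1].

**Scope.** Under (D) we do not assert that the recurrent class is unique; estimators target the long-run average of the class entered. Theorem 3 concerns regeneration rates, and makes no claim about the variance of the variance estimator.

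### 2.5 Renewal facts

We use the following from [13, Chapters V–VI], for a law F with mean 1/α.

- The stationary law of (age, residual) is Π_F(B) = α∫∫_{0≤a<z} 1_B(a,z−a) da F(dz).
- The law of (age, residual) at time t converges to Π_F in the Cesàro sense on each Borel set.
- If F is spread out, meaning that some convolution power has an absolutely continuous component, this convergence holds in total variation. The renewal measure is then a finite measure plus a measure with a bounded density tending to α (Stone's decomposition).

Below, C denotes a finite constant that may change from line to line.

## 3. Successful trials erase the past

The *extended state* consists of Y, the ages and the marks. It is a strong Markov process. The *history* of a trial is the observed process up to that trial, together with the outcomes of earlier tests.

**Lemma 1.** *Start from any extended state. Consider the event that the n-th trial occurs and involves no clock present at time 0.*

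*(i) Given the history and successful outcomes (o_c), the residuals of the tested clocks are independent with densities g_{o_c}.*

*(ii) In Scheme E, the conditional probability of success given the history is at least c^{L−1}.*

*Proof.* Index new clocks by their stream or class and their serial number. Fix a finite set 𝒞 of indices. Let G be the event that the n-th trial occurs with active set 𝒞.

Consider a modified run in which ζ_e = ∞ for every e ∈ 𝒞, stopped just before any of these clocks is tested. This run is independent of (ζ_e,ω_e)_{e∈𝒞}. Let G′ be the event that it stops at its n-th trial with active set 𝒞, and let a′_e be the ages at that moment.

On G, no clock in 𝒞 has expired or been tested before the trial. Until one of those things happens, its length has no effect on the history. Hence

$$G=G'\cap\{\zeta_e>a'_e\text{ for all }e\in\mathcal C\},$$

and the two histories agree on G.

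Let Φ be a bounded function of the history, and Φ′ its value in the modified run. By (2),

$$E[\Phi;\,G,\ \text{each }e\text{ has outcome }o_e\text{ and residual in }B_e]
=E\Big[\Phi'1_{G'}\prod_e u_{o_e}(a'_e)\Big]\prod_e\int_{B_e}g_{o_e}.$$

There are countably many sets 𝒞, so this proves (i).

Similarly, E[Φ;G] = E[Φ′1_{G′}∏_e F_e((a′_e,∞))], where F_e is the law of ζ_e. The conditional success probability in Scheme E is therefore ∏_{k≥2} u_k(A_k)/F_k((A_k,∞)), which is at least c^{L−1}. ∎

The ages of marked clocks are never used again. So after a success with label j, the future of Y and of the trials has a law depending only on j. Write φ_j for the law of Y just after the stream-1 arrival has been processed.

Under φ_j, the configuration is fixed and newly started clocks have their original laws. Each tested residual is either bounded (Scheme D) or has density g_k(x) ≤ f_k(a+x)/c for a fixed a ∈ W_k (Scheme E). Consequently, for p ≥ 1,

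$$\begin{aligned}
E_{\varphi_j}\|Y(0)\|_0^p&<\infty&&\text{if all }E\eta_l^p<\infty,\\
E_{\varphi_j}\|Y(0)\|^p&<\infty&&\text{if also all }E\xi_k^p<\infty.
\end{aligned}\tag{6}$$

## 4. Moment estimates

Fix p ≥ 1. We treat two cases together.

- **Case A:** (S) holds, all ξ_k and η_l have finite p-th moments, and N(y) = ‖y‖.
- **Case B:** (S\*) holds, all η_l have finite p-th moments, and N(y) = ‖y‖₀.

Write N_t = N(Y(t)) and N̄_t = sup_{s≤t} N_s. In Case B, every estimate below is uniform in the residual interarrival times.

**Lemma 2.** *The variables (N̄_t/(1+N(y)+t))^p under P_y are uniformly integrable over all y and t ≥ 0.*

*Proof.* Let ζ₁,ζ₂,… be the new clocks of one stream or class. Clocks run at rate at most 1. Hence the number started by time t is at most

$$\nu(t)=\min\{n:\zeta_1+\dots+\zeta_n>t\}.$$

Choose δ with P(ζ ≥ δ) > 0. Then ν(t) is dominated by a sum of ⌊t/δ⌋+1 geometric variables, so ν(t)/(1+t) is bounded in every L^s.

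Let D(t) = max_{n≤ν(t)} ζ_n. If Eζ^p < ∞, Wald's identity gives

$$E[D(t)^p;\,D(t)>K(1+t)]\le E\nu(t)\,E[\zeta^p;\zeta>K]\le C(1+t)\,E[\zeta^p;\zeta>K].$$

So (D(t)/(1+t))^p is uniformly integrable.

Finally, N̄_t is at most N(y), plus the sum of ν(t) over streams, plus the sum of D(t) over classes. In Case A we also add the sum of D(t) over streams. ∎

**Lemma 3.** *There are M ≥ 1 and a measurable function t(y) such that, whenever N(y) > M,*

$$1\le t(y)\le CN(y),\qquad \|N_{t(y)}\|_{L^p(P_y)}\le N(y)/2.$$

*Proof.* By Lemma 2, it suffices to find t(y), bounded above and below by positive multiples of N(y), such that N_{t(y)}/N(y) → 0 in probability as N(y) → ∞. In Case A, take t(y) = t₀‖y‖.

In Case B we look for a scale that separates the residual interarrival times. For J ⊂ {1,…,L}, let t_J be the constant in (S) for the network retaining the streams in J. Put H = 1+(L+1)max_J t_J and n = ‖y‖₀.

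Among the L+1 disjoint intervals (H^i n, H^{i+1}n], 0 ≤ i ≤ L, one contains none of U₁(0),…,U_L(0). Take the least such i and put J = {k : U_k(0) ≤ H^i n}. Let y_J be y with the other streams removed, and put t(y) = t_J‖y_J‖. Then

$$n\le\|y_J\|\le(L+1)H^in,\qquad t(y)<H^{i+1}n\le H^{L+1}n.$$

No stream outside J has an arrival by time t(y). Until then, (Z,V) evolves as in the reduced network started from y_J. Condition (S) for the finitely many reduced networks gives N_{t(y)}/n → 0 in probability. ∎

The next iteration follows [7] and [1, Lemma 6.1], and also controls the running maximum.

**Lemma 4.** *There is a stopping time σ ≥ 1 with N_σ ≤ M and*

$$\|\sigma+\bar N_\sigma\|_{L^p(P_y)}\le C(1+N(y)).$$

*Proof.* Put s₁ = 1, and s_{i+1} = s_i + t(Y(s_i)) as long as N_{s_i} > M. Let ι be the first i with N_{s_i} ≤ M. Put σ = s_ι and n_i = N_{s_i}1{ι > i}.

Lemmas 2 and 3 and the strong Markov property give

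$$\|n_i\|_{L^p}\le C2^{-i}(1+N(y)).$$

Thus ι is finite, and σ ≤ 1 + CΣn_i.

By Lemma 2, the supremum of N over [s_i,s_{i+1}], multiplied by 1{ι > i}, has L^p norm at most C‖n_i‖_{L^p}. The same lemma bounds N̄₁. Summing these bounds proves the claim. ∎

Repeat this stopping rule to obtain 0 = σ₀ < σ₁ < σ₂ < …. Then σ_{i+1} − σ_i ≥ 1, and N_{σ_i} ≤ M for i ≥ 1.

**Lemma 5.** *Let p = (q+1)r with q ≥ 0 and r ≥ 1. For every stopping time θ of the extended process,*

$$E_y\Big(\int_0^\theta(1+N_t)^q\,dt\Big)^r\le C\big[(1+N(y))^p+E_y\theta^r\big].$$

*Proof.* Let G_i be the integral of (1+N_t)^q over [σ_i,σ_{i+1}]. We have G₀ ≤ (1+σ+N̄_σ)^{q+1}. Lemma 4 therefore gives

$$E_yG_0^r\le C(1+N(y))^p,\qquad E[G_i^r\mid\mathcal F_{\sigma_i}]\le C\quad(i\ge1).$$

Put X_i = G_i1{σ_i < θ} and S_n = X₁+…+X_n. Then Σ_{i≥1}1{σ_i < θ} ≤ θ, and

$$S_i^r-S_{i-1}^r\le C\,(S_{i-1}^{r-1}X_i+X_i^r).$$

Condition the i-th term on 𝓕_{σ_i}, sum over i, and apply Young's inequality:

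$$ES_n^r\le C\,E[S_n^{r-1}\theta]+C\,E\theta\le\tfrac12ES_n^r+C(1+E\theta^r).$$

Since ES_n^r is finite, we may subtract it and let n → ∞. The integral in the lemma is at most G₀ + S_∞. ∎

## 5. Proof of Theorem 1

**Lemma 6.** *For each M there are a finite set Λ of labels, t₁ < ∞ and ε > 0 with the following property. From every extended state with ‖y‖ ≤ M, a success with label in Λ occurs in (0,t₁] with probability at least ε.*

*Proof for Scheme E.* Take a_k as in (3). Choose w′_k > w_k with β := Σw′_k/a_k < 1.

For a ∈ W_k, (1) gives ∫_a^∞ f_k > 0. Hence there is a finite ā such that the laws F̃_k = F_k(· | [a_k,ā]) are all defined and, for k ≥ 2:

- F̃_k has an absolutely continuous component;
- its stationary age law gives positive mass to W′_k = W_k ∩ [a_k,∞).

By convergence in total variation, there are s₀ and ε₀ > 0 with the following property. For k ≥ 2 and t ≥ s₀, an F̃_k-renewal process with delay at most M has its age in W′_k at time t with probability at least ε₀.

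The total remaining work of the initial customers has uniformly bounded mean. So it is at most some constant B with probability at least 1/2. Enlarge s₀ so that s₀ > max{M+ā, B/(1−β)}. Put t₁ = s₀+ā and n = ⌈t₁/min_k a_k⌉+1.

Let G be the event that:

- the initial work is at most B;
- the first n new interarrival times of each stream k lie in [a_k,ā];
- the first n customers of each stream k each require total service at most w′_k.

The probability of G is bounded below, uniformly in the initial state. Given G, the streams up to time t₁ are independent renewal processes with laws F̃_k.

Let T be the first stream-1 arrival at or after s₀. On G we have T ≤ t₁. Given G, with probability at least ε₀^{L−1} we have A_k(T) ∈ W′_k for all k ≥ 2. Work on this event.

For every t > 0, each stream k has at most t/a_k arrivals in [T−t,T). These arrivals bring total work at most βt. Suppose the network is nonempty just before T.

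- If it has been nonempty since time 0, work conservation gives T ≤ B+βT.
- Otherwise its current busy period began at some time T−t, and t ≤ βt.

Both are impossible, so the network is empty just before T.

Hence T is a trial unless an active clock is marked. Every active clock started at or after T−ā > M, so a marked one was tested at a trial in (M,T). Either way, there is a trial in (M,t₁].

The first such trial involves no initial clock. By Lemma 1(ii), it succeeds with conditional probability at least c^{L−1}.

*Proof for Scheme D.* We first show that the time by which all initial clocks have expired is tight, uniformly over bounded sets of states.

Arrival clocks expire by time ‖y‖. The work that the initial customers require from station i is tight. The work for station i brought by arrivals in [0,t] is at most ρ_i t+o(t) almost surely, uniformly in the delays. Since ρ_i < 1, the station empties within a tight time. By then its initial clocks have expired.

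Also, ‖Y(t)‖ is uniformly tight for each fixed t, by Lemma 2 with p = 1. We can therefore choose s₁ < s₂ < t₁ so that, with probability at least 3/4:

- all initial clocks expire by s₁;
- all clocks present at s₁ expire by s₂;
- stream 1 has an arrival in (s₂,t₁].

That arrival is a trial unless an active clock was marked after s₁. Either way, (s₁,t₁] contains a trial involving only new clocks.

For each new clock, put

$$d(\zeta,\omega)=\min\Big\{d\ge0:\ \operatorname*{ess\,inf}_{|s-\zeta|\le2^{-d}}f(s)\ge\omega f(\zeta)\Big\},$$

which is almost surely finite. At whatever age the clock is tested, its cell has length at least 2^{−d(ζ,ω)} and lies in (0,ζ+1].

The number of clocks started by t₁ and the maximum queue length on [0,t₁] are uniformly tight. So there is a finite Λ such that, with probability at least 3/4, every trial by t₁ involving only new clocks has its label in Λ. Take ε = 1/2. ∎

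**Completion of the proof.** Suppose all primitives have finite r-th moments; this always holds for r = 1. Use Case A with p = r, and apply Lemma 6 with the constant M of Lemma 3.

Let Θ be the first positive time of a success with label in Λ. Since σ_{i+1} − σ_i ≥ 1, the strong Markov property gives

$$P(\Theta>\sigma_{1+i\lceil t_1\rceil})\le(1-\varepsilon)^i.$$

Also Θ ≤ σ₁ + Σ_{i≥1}(σ_{i+1}−σ_i)1{σ_i < Θ}. Lemma 4 and Minkowski's inequality yield

$$\|\Theta\|_{L^r}\le C(1+\|y\|)+C\sum_{i\ge1}P(\sigma_i<\Theta)^{1/r}\le C(1+\|y\|).\tag{7}$$

Thus Λ is visited infinitely often from every state. The initial clocks of the simulation are marked, so Lemma 1 applies to all its trials. It shows that the labels form a Markov chain, and it gives (b).

Every recurrent class meets the finite set Λ. Some label in Λ is visited infinitely often, and such a label is almost surely recurrent. This gives (a).

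For (c), fix a recurrent label j and add it to Λ, which preserves (7). The label chain watched on Λ is a finite chain. So the number ι of its steps needed to return to j has a geometrically bounded tail.

By (6) and (7), the duration of each step has a bounded conditional r-th moment, given the observed past and the labels. Therefore

$$\|\tau\|_{L^r}\le C\sum_{i\ge1}P(\iota\ge i)^{1/r}<\infty.$$

Finally, suppose τ is arithmetic with span d, and start at a regeneration. The probability of a regeneration at time nd tends to d/Eτ > 0, and each regeneration is a stream-1 arrival. If F₁ is non-arithmetic, this contradicts Blackwell's renewal theorem. ∎

## 6. Proof of Theorem 2

Start the process at a regeneration.

**Parts (a) and (c).** In both parts, Theorem 1(c) gives Eτ^r < ∞. Apply Lemma 5 with θ = τ and integrate over the initial state using (6). Case A gives (a), and Case B gives (c).

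For the necessity statements we use the following lemma.

**Lemma 7.** *Let ζ be the length of the first clock of a given stream or class started after time 0. Let Q^∞ be the queue-length process obtained by replacing ζ with ∞. Suppose that liminf |Q^∞(t)|/t > 0 with positive probability. Then ER_q^r < ∞ implies Eζ^p < ∞.*

*Proof.* The process Q^∞ is independent of ζ and equals Q on [0,ζ). Choose γ > 0 and t₁ such that

$$G=\{|Q^\infty(t)|\ge\gamma t\text{ for all }t\ge t_1\}$$

has positive probability. Increase t₁ until γt₁ exceeds the fixed queue length at regenerations.

On G ∩ {ζ ≥ 2t₁}, there is no regeneration in [t₁,ζ). So some cycle begun by t₁ has reward at least (ζ/2)(γζ/2)^q.

By Wald's identity, the sum of the r-th powers of the rewards of cycles begun by t₁ has finite mean. Hence P(G)·E[ζ^p; ζ ≥ 2t₁] < ∞. ∎

**Part (b).** Make the first new class-l service time infinite. Then at most one class-l service is ever completed. Customers whose routes visit l arrive at a positive rate, and all but at most one of them stay forever. Lemma 7 gives Eη_l^p < ∞.

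Since R_q ≥ τ, we also have Eτ^r < ∞. Each cycle contains a stream-k arrival with the same positive probability. Let ι be the index of the second cycle containing one, so that ι is negative binomial.

The first complete interarrival time of stream k is at most τ₁+…+τ_ι. The event {ι ≥ i} is independent of τ_i, so

$$\|\xi_k\|_{L^r}\le\|\tau\|_{L^r}\sum_{i\ge1}P(\iota\ge i)^{1/r}<\infty.$$

**Part (d).** We modify the Lu–Kumar network [14].

Stream 1 is Poisson with rate 1, and its customers visit classes 1, 2, 3, 4 in order. Their service times are exponential with means 0.1, 0.6, 0.1, 0.6. Station I serves classes 1 and 4, and station II serves classes 2 and 3.

Stream 2 has rate 1. Its customers visit only station III, where service is exponential with mean 0.8. The discipline is as follows.

- While III is busy, I and II share their effort among their nonempty classes in proportion to the mean service times.
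- While III is idle, classes 4 and 2 have preemptive priority.

The loads are 0.7, 0.7 and 0.8, and w₁ = w₂ = 0. So (D) and (E) hold.

To verify (S), consider a fluid limit of initial size at most 1. Station III is an autonomous stable single-server queue. After a bounded time, its fluid level is zero and it is busy a fraction 0.8 of the time.

From then on, a nonempty class at I or II with mean service time m receives at least a fraction 0.8m/0.7 of its server. Initial residual services therefore end in bounded time. After that, each of these classes has output rate at least 8/7 while its fluid level is positive.

The input rate is 1. So class 1 empties and stays empty, followed in turn by classes 2, 3 and 4, all within a bounded time. The fluid limits are stable, and (S) holds.

Now make the first new stream-2 clock infinite. Station III is eventually idle forever, and the priority rule then applies permanently. We use the standard virtual-station argument.

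While Q₂ and Q₄ are both positive, neither receives input, so one of them empties. A class-1 completion requires Q₄ = 0, and a class-3 completion requires Q₂ = 0. Simultaneous completions have probability zero. Hence Q₂Q₄ = 0 from then on.

So classes 2 and 4 are eventually never served together. Each customer needs mean service 1.2 from these two classes. By the strong law, the long-run departure rate is at most 1/1.2. Thus liminf |Q^∞(t)|/t ≥ 1/6.

Lemma 7 shows that Eξ₂^p < ∞ is necessary. Part (a) shows that it is sufficient. ∎

## 7. Proof of Theorem 3

In the definition of κ, it is enough to require (1) for almost every pair (a,x). Indeed, by Fubini's theorem we can then set u = 0 on the null set of exceptional ages.

**Part (a).** Section 2.3 constructs a splitting from a uniform component.

Conversely, let (u,g) be a splitting. The convolution of min(u,1) and min(g,1) is continuous and not identically zero. By (1), its value at z is at most zf(z) for almost every z. So f is essentially bounded below by a positive constant on some interval.

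For the upper bound we use the Prékopa–Leindler inequality [15]. It states that if nonnegative measurable functions satisfy h((a+x)/2) ≥ √(u(a)g(x)) for all a and x, then ∫h ≥ (∫u∫g)^{1/2}.

To make (1) hold everywhere, set u and g to zero outside their Lebesgue points in (0,∞). Let k_n be the uniform density on [−1/n,1/n], and put f̂ = liminf_n k_n∗k_n∗f. Then f̂ = f almost everywhere. Averaging (1) over small squares gives u(a)g(x) ≤ f̂(a+x) for all a and x.

Apply the inequality with h(z) = √(f̂(2z)). It gives ∫u ≤ I², where I = ½∫√f.

If f is log-concave, then I is finite and √(f(2a)f(2x)) ≤ f(a+x). The bound is then attained by

$$u(a)=I\sqrt{f(2a)},\qquad g(x)=I^{-1}\sqrt{f(2x)}.$$

**Part (b).** We first prove a product inequality. For a set J of streams and integrable u,g ≥ 0 on ℝ₊^J,

$$u(a)g(x)\le\prod_{k\in J}\alpha_kf_k(a_k+x_k)\ \text{ a.e.}\quad\Longrightarrow\quad\int u\int g\le\prod_{k\in J}\kappa(F_k).\tag{8}$$

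For |J| = 1, this is the definition of κ. In general, fix k ∈ J, and let ū(a_k) and ḡ(x_k) be the integrals of u and g over the other coordinates. By induction and homogeneity,

$$\bar u(a_k)\bar g(x_k)\le\alpha_kf_k(a_k+x_k)\prod_{k'\in J\setminus\{k\}}\kappa(F_{k'})\quad\text{a.e.}$$

The one-dimensional case now gives (8).

Next, let J ⊂ {2,…,L} be either a singleton or a set of spread-out streams. Put Π = ⊗_{k∈J}Π_{F_k}. Let (A,U) be the vectors of ages and residuals of these streams.

For a Borel set B, let C_B(t) count the stream-1 arrivals in [0,t] at which (A,U) ∈ B. By independence of the streams, EC_B(t) is the integral of P((A,U)(s) ∈ B) against the renewal measure of stream 1 on [0,t]. The facts in §2.5 give

$$EC_B(t)/t\longrightarrow\alpha_1\Pi(B).\tag{9}$$

Extend the i.i.d. cycles to a two-sided sequence. Each stream appears in a cycle with positive probability, so this sequence defines ages and residuals at every T_n. For all large n they agree with the actual ones.

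The ages at T_n depend on the cycles up to n, and the residuals depend on the later cycles. Their joint law is therefore a product μ⊗μ′.

By the ergodic theorem, the times T_n with (A,U) ∈ B occur at long-run rate (μ⊗μ′)(B)/Eτ. They are among the arrivals counted by C_B. Fatou's lemma and (9) give

$$\frac{\mu\otimes\mu'}{\alpha_1E\tau}\le\Pi.$$

The age and residual marginals of Π are absolutely continuous, so μ and μ′ have densities. The left side is then absolutely continuous, and hence is dominated by the absolutely continuous part of Π. That part has density ∏_{k∈J}α_k f_k(a_k+x_k). By (8),

$$\frac1{\alpha_1E\tau}\le\prod_{k\in J}\kappa(F_k).$$

Taking singletons shows that κ(F_k) > 0 for each k ≥ 2. By (a), each such F_k has a uniform component and is therefore spread out. We may now take J = {2,…,L}, which gives (5).

**Part (c).** Choose splittings with

$$\prod_{k\ge2}\alpha_k\int u_k>\prod_{k\ge2}\kappa(F_k)-\delta/2.$$

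Replacing u_k by u_k1{u_k ≥ c} preserves this inequality for small c. For small ε, the splittings are admissible and Σρ_i < 1. So Theorem 1 applies.

The long-run regeneration fraction does not depend on the initial state. Start with an empty network and with streams 2,…,L stationary. Let t_n, n ≥ 2, be the n-th stream-1 arrival. It is a regeneration if the following three events occur.

1. The clocks of all streams k ≥ 2 would pass their tests at t_n.
2. A_k(t_n) < t_n − t_{n−1} for all k ≥ 2, so none of these clocks is marked.
3. The network is empty just before t_n.

By stationarity and (2), the first event has probability ∏_{k≥2}α_k∫u_k.

The second fails with probability at most Σ_{k≥2}P(A_k ≥ ξ₁/ε). This does not depend on n and tends to 0 with ε.

For the third, let Γ_k be the supremum over t > 0 of the unscaled work brought by stream k in [t_n−t,t_n), divided by t. If the network is nonempty just before t_n, work conservation over the current busy period gives εΣ_kΓ_k ≥ 1.

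For k ≥ 2, Γ_k is bounded by the same supremum for a two-sided stationary stream. That variable is finite by the strong law, and its law does not depend on n or ε.

For k = 1 and ε ≤ 1, Γ₁ is stochastically bounded by

$$\sup_{j\ge1}\frac{S_1+\dots+S_j}{\xi_{1,1}+\dots+\xi_{1,j}}<\infty,$$

where the S_i are the i.i.d. unscaled total service requirements of stream-1 customers. So the third event fails with probability tending to 0, uniformly in n.

For small ε, each t_n is therefore a regeneration with probability at least ∏_{k≥2}κ(F_k) − δ. Averaging over n and using bounded convergence proves (c). ∎
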